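\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Hol}{\text{\rm H\"ol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Exact Tails and the Gaussian--Weibull Alternative for Differential Equations Driven by Fractional Brownian Motion}
\author{Claude}
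\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact logarithmic tail of differential equations driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$, for all controllable systems with a cocompact group of symmetries. For periodic vector fields satisfying H\"ormander's condition, the solution has Gaussian tail if and only if the vector fields commute. In every other case $\log\PP(|U_1-x|>R)\sim-cR^{1+2H}$, with $c$ given by a variational formula, and a full large deviation principle holds. This answers a question of Boedihardjo and Geng. We prove the same alternative, each time with a necessary and sufficient criterion, for the Jacobian of the flow, for linear equations, and for fractional Brownian motion on the universal cover of a closed Riemannian manifold.
\end{abstract}

\section{Motivation and main results}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H$, and consider the equation
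\begin{equation}\label{eq:SDE}
dU_t=\sum_{i=1}^dV_i(U_t)\,dB^i_t,\qquad U_0=x,
\end{equation}
in the sense of rough paths \cite{CQ02,FV10}. We want to know how likely the solution is to end far from its starting point. A random variable $Z$ \emph{has Gaussian tail} if $\PP(|Z|>R)\le C_1e^{-C_2R^2}$ for some $C_1,C_2>0$. For $C_b^\infty$ vector fields on $\R^N$, the solution has Gaussian tail when $H=1/2$, and also when $H>1/2$ \cite{BOT14}.

Throughout this article $H\in(1/4,1/2)$. In this regime the basic estimate is the Weibull bound
\begin{equation}\label{eq:CLL}
\PP(|U_1-x|>R)\le C_1e^{-C_2R^{1+2H}}
\end{equation}
of Cass, Litterer and Lyons \cite{CLL13} (see \cite{BNOT16} for the endpoint exponent). Their main goal was the corresponding bound for the logarithm of the Jacobian of the flow.

Boedihardjo and Geng \cite{BG24} showed, using line integrals $\int\phi(B^1)dB^2$, that the exponent in \eqref{eq:CLL} cannot be raised. They left three questions. Is the exponent $1+2H$ attained? Is the failure of the Gaussian tail generic for non-commuting vector fields? And, for periodic vector fields, is there an \emph{alternative}, so that the tail is either Gaussian or $(1+2H)$-Weibull with nothing in between?

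Recently Boedihardjo, Geng and Wang \cite{BGW26} answered the first question and part of the second. They proved a lower bound $C_1e^{-C_2R^{1+2H}}$ when there are $m$ and a smooth function $F$ with bounded derivatives such that
\begin{equation}\label{eq:NC}
\inf_{y\in\R^N}\ \max_{2\le|I|\le m}|V_IF(y)|>0,
\end{equation}
where $V_I$ is the iterated Lie bracket along the word $I$. They also proposed, as a heuristic, that the tail is governed by the growth of the Cameron--Martin control distance. Condition \eqref{eq:NC} is only sufficient, it needs a non-zero bracket at every point, and the resulting constant does not match the one in \eqref{eq:CLL}.

We prove the alternative, decide exactly which case occurs, and identify the constant. Write $V_u=\sum_iu_iV_i$ for $u\in\R^d$; these vector fields are always assumed to be smooth and complete. Let $\Phi(y,h)$ be the endpoint of the solution that starts at $y$ and is driven by $h$. The system is \emph{controllable} if for any two points $y,y'$ there is a polygonal path $\sigma$ with $\Phi(y,\sigma)=y'$. By Chow's theorem, this follows from ellipticity or from H\"ormander's condition.

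\begin{thm}\label{thm:per}
Let $V_1,\dots,V_d$ be $\Z^N$-periodic and controllable on $\R^N$.

\emph{(i)} If the $V_i$ commute, there is a matrix $A$ of rank $N$ such that $U_t-x-AB_t$ is bounded by a deterministic constant. In particular, $\log\PP(|U_1-x|>R)\sim-R^2/(2\|A\|^2)$ as $R\to\infty$.

\emph{(ii)} If $[V_i,V_j](y)\neq0$ for some $i,j$ and some point $y$, there is $c\in(0,\infty)$, independent of $x$, such that
\[
\lim_{R\to\infty}R^{-(1+2H)}\log\PP(|U_1-x|>R)=-c.
\]
Moreover, $(U_1-x)/R$ satisfies a large deviation principle with speed $R^{1+2H}$ and good rate function $\frac12\|v\|_*^{1+2H}$. Here $\|\cdot\|_*$ is a norm on a non-zero subspace of $\R^N$ and is infinite off that subspace.
\end{thm}

\begin{rem}
Thus one non-zero bracket at one point of the torus makes the Cass--Litterer--Lyons exponent exact. Controllability cannot be dropped: without it, a dense set of exponents between $1+2H$ and $2$ occurs (Section \ref{sec:further}).
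\end{rem}

Our second result concerns the Jacobian and, more generally, linear equations. Let $V_1,\dots,V_d$ be controllable on a compact manifold $\MM$, and lift them to linear vector fields on a Euclidean vector bundle $E$ over $\MM$. The lifted flow gives linear maps $Y_t:E_x\to E_{U_t}$. In local trivialisations they solve
\[
dY_t=\sum_iA_i(U_t)Y_t\,dB^i_t,\qquad Y_0=\mathrm{Id}.
\]
The Jacobian corresponds to $E=T\MM$ and $A_i=DV_i$. Linear equations with constant coefficients correspond to $\MM$ being a point. For a polygonal path $\sigma$, let $Y(\sigma)$ be the endpoint of the solution driven by $\sigma$, and let $b(\sigma)\in\R^d$ be the total increment of $\sigma$. We call $\sigma$ a \emph{loop} if $\Phi(x,\sigma)=x$, and write $\sr$ for the spectral radius.

\begin{thm}\label{thm:lin}
\emph{(i)} If there is $C$ such that $\log\sr(Y(\sigma))\le C|b(\sigma)|$ for all loops $\sigma$, then $\log^+\|Y_1\|$ has Gaussian tail.

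\emph{(ii)} Otherwise there are $c,c'\in(0,\infty)$ such that, as $R,\lambda\to\infty$,
\[
\log\PP(\log\|Y_1\|>R)\sim-cR^{1+2H},\qquad\log\mathbb E\|Y_1\|^\lambda\sim c'\lambda^{1+1/(2H)}.
\]
For constant matrices $A_i$ generating a Lie algebra $\mathfrak a$, case \emph{(ii)} occurs if and only if some element of $[\mathfrak a,\mathfrak a]$ has an eigenvalue outside $\mathrm i\R$.
\end{thm}

On manifolds, the Gaussian case forces a splitting. Fractional Brownian motion on a Riemannian manifold is defined by Cartan development: one solves \eqref{eq:SDE} for the standard horizontal vector fields on the orthonormal frame bundle, and projects.

\begin{thm}\label{thm:geo}
Let $U$ be fractional Brownian motion on the universal cover $\MM$ of a closed Riemannian manifold. If $\MM$ is isometric to the product of some $\R^k$, $k\ge0$, and a compact manifold, then $\dist(x,U_1)$ has Gaussian tail. Otherwise $\log\PP(\dist(x,U_1)>R)\sim-cR^{1+2H}$ for some $c\in(0,\infty)$.
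\end{thm}

All three theorems come from a single asymptotic formula.

\begin{defn}\label{def:sym}
A \emph{symmetry} of vector fields $V_1,\dots,V_d$ on a manifold $X$ is a diffeomorphism $\varphi$, together with an orthogonal matrix $O$, such that $\varphi_*V_u=V_{Ou}$ for all $u$. A group $\mathsf S$ of symmetries is \emph{cocompact} if $\mathsf SK=X$ for some compact $K$. A \emph{displacement function} is a continuous $\mathsf S$-invariant map $D:X\times X\to\R$ with $D(y,y)=0$ and $D(y,y'')\le D(y,y')+D(y',y'')$.
\end{defn}

\begin{thm}\label{thm:main}
Let $V_1,\dots,V_d$ be controllable on $X$, with a cocompact group of symmetries and a displacement function $D$. Let $\HH$ be the Cameron--Martin space of $B$. Then the limit
\begin{equation}\label{eq:Gamma}
\Gamma=\lim_{r\to\infty}r^{-\frac2{1+2H}}\sup_{\|h\|_\HH\le r}D(x,\Phi(x,h))\in[0,\infty)
\end{equation}
exists and is independent of $x$, and
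\begin{equation}\label{eq:main}
\lim_{R\to\infty}R^{-(1+2H)}\log\PP(D(x,U_1)>R)=-\tfrac12\Gamma^{-(1+2H)}.
\end{equation}
The right hand side is read as $-\infty$ when $\Gamma=0$.
\end{thm}

This does not follow from small noise large deviations. The relevant controls make about $R$ turns, along which the noise can be amplified by a factor $e^{CR}$. Forcing the noise to be small enough to survive this is far too expensive. We instead insert sparse corrections into the control and choose them at random. A random choice keeps the solution on course with probability at least $e^{-CR}$, which is negligible at speed $R^{1+2H}$. No Markov property or density estimate is used.

Several ingredients are borrowed. The upper bound refines the combination of Borell's inequality with greedy partitions in \cite{CLL13}. Shifting by a rapidly oscillating control is the idea of \cite{BG24}. Counting open-loop corrections is in the spirit of invariance entropy \cite{CK09}. The norm $\|\cdot\|_*$ is a non-local relative of the stable norm \cite{Bur92}, and periodic diffusions were treated in \cite{Nor97}. Our use of irreducible blocks follows the theory of the joint spectral radius \cite{BW92}.

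\vspace{2mm}\noindent\textbf{Organisation}. Section \ref{sec:prelim} contains background material. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the three alternatives in Section \ref{sec:alt}. Section \ref{sec:further} discusses the hypotheses, proves genericity without periodicity, and lists some open problems.

\section{Basic properties of fractional Brownian motion and of orbits}\label{sec:prelim}

\subsection{The Cameron--Martin space}

Set $q=2/(1+2H)\in(1,4/3)$ and fix $p\in(1/H,4)$, so that $1/p+1/q>1$. For a continuous path $g$ in $\R^d$ and an interval $I$, put
\[
[g]_I^2=c_H\iint_{I\times I}\frac{|g_t-g_s|^2}{|t-s|^{2+2H}}\,ds\,dt.
\]
By the spectral representation of fBM and Plancherel's theorem, $c_H$ can be chosen so that the Cameron--Martin space of two-sided fBM is $\{g:g_0=0,\ [g]_\R<\infty\}$, with norm $[\,\cdot\,]_\R$. Restricting to $[0,1]$ gives
\begin{equation}\label{eq:CM}
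\|h\|_\HH=\min\{[g]_\R:g=h\text{ on }[0,1]\}\ge[h]_{[0,1]}.
\end{equation}
For compact $I$, define
\[
\omega_g(I)=\big(|I|^H[g]_I\big)^q.
\]
This is continuous in $I$ and invariant under affine changes of time, including reversal. It is superadditive by H\"older's inequality, because $Hq+q/2=1$. Writing $\|\cdot\|_{q;I}$ for $q$-variation, the Besov embedding of \cite{FV06} gives
\begin{equation}\label{eq:emb}
|g_t-g_s|\le C_H|t-s|^H[g]_{[s,t]},\qquad\|g\|_{q;I}\le C_H\,\omega_g(I)^{1/q}.
\end{equation}

For a geometric $p$-rough path $\w$, let $\|\w\|_{p}$ and $\|\w\|_\Hol$ be the homogeneous $p$-variation and $1/p$-H\"older norms. Both are rotation invariant. Let $T_g\w$ be the translation of $\w$ by a path $g$ of finite $q$-variation. We use the following facts about the canonical lift $\mathbf B$ \cite[Chapter 15]{FV10}. The norm $\|\mathbf B\|_\Hol$ has Gaussian tail. Outside one null set, the lift of $B+h$ is $T_h\mathbf B$ for all $h\in\HH$. Fix $M$ with $\PP(\|\mathbf B\|_\Hol\le M)\ge1/2$.

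\begin{lem}\label{lem:gauss}
\emph{(i)} With probability at least $1-e^{-r^2/2}$, one has $\mathbf B=T_h\w$ for some $h,\w$ with $\|h\|_\HH\le r$ and $\|\w\|_\Hol\le M$.

\emph{(ii)} For every measurable set $\mathcal A$ of paths and every $h\in\HH$,
\[
\sqrt{-2\log\PP(B\in\mathcal A)}\le\|h\|_\HH+\sqrt{-2\log\PP(B+h\in\mathcal A)}.
\]
\end{lem}

\begin{proof}
Part (i) is Borell's inequality \cite{Bor75}. For the standard estimate (ii), the Cameron--Martin theorem and H\"older's inequality give
\[
\PP(B+h\in\mathcal A)\le\PP(B\in\mathcal A)^{1/s}\exp\big(\|h\|_\HH^2/(2s-2)\big)\qquad\forall s>1.
\]
Now optimise over $s$.
\end{proof}

\subsection{Orbits and symmetries}

For $z=(z^1,\dots,z^\nu)\in(\R^d)^\nu$, let $\gamma^z$ be the polygonal path on $[0,1]$ that starts at $0$ and has increments $z^1,\dots,z^\nu$ over equal time steps. The \emph{orbit} of $y$ is the set of all points $\Phi(y,\gamma^z)$, with $\nu$ and $z$ arbitrary. By Sussmann's theorem \cite{Sus73}, it is a connected immersed submanifold on which the $V_u$ restrict to smooth complete vector fields. Orbits always carry this manifold structure.

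\begin{lem}\label{lem:section}
Let $y,y'$ lie in the same orbit. There are $\nu$ and a smooth map $\zeta\mapsto z(\zeta)\in(\R^d)^\nu$, defined on a neighbourhood of $y'$ in the orbit, with $\Phi(y,\gamma^{z(\zeta)})=\zeta$. Consequently, every compact subset of the orbit is contained in a set of the form
\[
K_{\nu,L}(y)=\{\Phi(y,\gamma^z):z\in(\R^d)^\nu,\ |z|\le L\}.
\]
\end{lem}

\begin{proof}
The images of the countably many smooth maps $z\mapsto\Phi(y,\gamma^z)$ cover the orbit. By Sard's theorem, one of them is a submersion at some point. Appending a fixed polygonal path moves the image of that point to $y'$, and the implicit function theorem gives $z(\cdot)$. For the last claim, take a finite cover and pad with zero increments.
\end{proof}

A symmetry satisfies $\varphi\Phi(y,\w)=\Phi(\varphi y,O\w)$. So it maps orbits onto orbits, and does so smoothly by Lemma \ref{lem:section}. This lets us treat systems that are not controllable on the whole space.

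\begin{lem}\label{lem:orbit}
Suppose that $\mathsf SK_{\nu,L}(x)=X$ for a group $\mathsf S$ of symmetries and some $\nu,L$. Then the system restricted to the orbit of $x$ is controllable, and the stabiliser of that orbit in $\mathsf S$ is cocompact on it.
\end{lem}

\begin{proof}
The set $K_{\nu,L}(x)$ is compact in the orbit. A symmetry that maps one of its points into the orbit preserves the orbit.
\end{proof}

Whenever we have a cocompact group, we enlarge $K$ so that the translates of its interior cover $X$. Every compact set is then covered by finitely many translates of $K$. Let $\dist$ be the distance of an auxiliary complete Riemannian metric.

\begin{lem}\label{lem:cont}
Suppose that the system has a cocompact group of symmetries. Then solutions driven by geometric $p$-rough paths exist globally. Given a compact $K_0$ and $S>0$, the solutions started in $K_0$ and driven by $T_g\w$ with $\|g\|_q+\|\w\|_p\le S$ stay in a compact set. For such data,
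\[
\dist\big(\Phi(y,g),\Phi(y',T_{g'}\w)\big)\to0\quad\text{as}\quad\dist(y,y')+\|g-g'\|_q+\|\w\|_p\to0,
\]
uniformly in the data and in the time interval.
\end{lem}

\begin{proof}
The local theory gives $\varepsilon_0>0$ and a compact $K'$ such that solutions started in $K$, with a driver of $p$-variation at most $\varepsilon_0$, exist and stay in $K'$. By symmetry, such solutions started in any compact set stay in finitely many translates of $K'$. Iterating a bounded number of times proves the first two claims. Now embed $X$ in a Euclidean space and cut off the vector fields. The last claim follows from the uniform continuity of translation and of the It\^o--Lyons map on bounded sets \cite[Chapters 9 and 10]{FV10}.
\end{proof}

A solution in an orbit is also a solution in the ambient manifold. By uniqueness, passing to the orbit in Lemma \ref{lem:orbit} does not change $U$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

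The argument has three steps.

\vspace{2mm}\textit{Step one}. We define $\Gamma$ by a subadditive problem in which the long-range part of the Cameron--Martin norm is discarded. This gives the upper estimate.

\textit{Step two}. We show that optimisers of this problem have small amplitude, so that nothing was lost by discarding the long-range part.

\textit{Step three}. We show that the solution can follow any Cameron--Martin path at essentially the cost of that path.

\subsection{The growth constant and the upper estimate}

For $S>0$, let
\[
\ell(S)=\sup\big\{D(y,\Phi(y,g)):y\in X,\ \omega_g([0,1])\le S\big\}.
\]
By symmetry one may take $y\in K$. Hence $\ell(S)$ is finite, by \eqref{eq:emb} and Lemma \ref{lem:cont}. It is non-negative and non-decreasing. If $S<\omega_g([0,1])\le S+S'$, choose $t$ with $\omega_g([0,t])=S$. Then $\omega_g([t,1])\le S'$, and the triangle inequality gives $\ell(S+S')\le\ell(S)+\ell(S')$. By Fekete's lemma we may define
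\[
\Gamma=\lim_{S\to\infty}\ell(S)/S\in[0,\infty).
\]
We check below that this agrees with \eqref{eq:Gamma}. Put $\bar D(y,y')=\max\{D(y,y'),D(y',y)\}$. Using time reversal as well, one has
\begin{equation}\label{eq:crude}
\bar D\big(y,\Phi(y,g|_I)\big)\le\ell(\omega_g(I))\le C(1+\omega_g(I)).
\end{equation}

\begin{prop}\label{prop:upper}
For every $\Gamma'>\Gamma$ and all large $r$, one has $\PP(D(x,U_1)>\Gamma'r^q)\le e^{-r^2/2}$.
\end{prop}

\begin{proof}
Choose $S$ with $(\ell(S)+1)/S<\Gamma'$. Let $\|h\|_\HH\le r$ and $\|\w\|_\Hol\le M$, so that $\|\w\|_{p;I}\le M|I|^{1/p}$. By symmetry and Lemma \ref{lem:cont}, there is $\tau>0$, independent of $r,h,\w$, such that
\[
D\big(y,\Phi(y,T_h\w|_I)\big)\le\ell(S)+1\quad\text{for all }y,\text{ whenever }\omega_h(I)\le S\text{ and }|I|\le\tau.
\]
Since $\omega_h([0,1])\le r^q$, a greedy partition of $[0,1]$ into such intervals has at most $r^q/S+1/\tau+1$ members. The triangle inequality gives $D(x,\Phi(x,T_h\w))\le\Gamma'r^q$ for large $r$. Now apply Lemma \ref{lem:gauss} (i).
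\end{proof}

\subsection{Extremal controls have small amplitude}

\begin{lem}\label{lem:extremal}
Suppose that $\Gamma>0$, and let $a\in(0,1/4)$. There are points $y_r\in K$ and paths $g^r$ supported in $[a,1-a]$ such that, as $r\to\infty$,
\[
[g^r]_\R\le(1+o(1))r,\qquad\|g^r\|_\infty=o(r),
\]
\[
\liminf_{r\to\infty}r^{-q}D(y_r,\Phi(y_r,g^r))\ge\Gamma-Ca^{Hq}.
\]
The constant $C$ does not depend on $a$.
\end{lem}

\begin{proof}
Choose $y$ and $h=h^r$ with $h_0=0$, $[h]_{[0,1]}\le r$ and $D(y,\Phi(y,h))\ge\ell(r^q)-1$. Put $f=h/r$, and let $I_1,I_2$ be the two halves of $[0,1]$. For every $\varepsilon>0$ one has $\ell(S)\le(\Gamma+\varepsilon)S+C_\varepsilon$. By H\"older's inequality,
\[
\ell(r^q)-1\le\ell(\omega_h(I_1))+\ell(\omega_h(I_2))\le(\Gamma+\varepsilon)r^q\big([f]_{I_1}^2+[f]_{I_2}^2\big)^{q/2}+2C_\varepsilon.
\]
As $\Gamma>0$ and $[f]_{[0,1]}\le1$, it follows that $[f]_{I_1}^2+[f]_{I_2}^2\to1$. The remaining part of $[f]^2_{[0,1]}$ must therefore tend to zero, and so
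\[
\iint_{I_1\times I_2}|f_t-f_s|^2\,ds\,dt\to0.
\]
By \eqref{eq:emb} the paths $f$ are uniformly H\"older continuous. Each of their limit points is thus constant, and hence zero. This proves $\|h\|_\infty=o(r)$.

Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[2a,1-2a]$ and to $0$ outside $[a,1-a]$. Put $g=\chi h$. For $s,t\in[0,1]$,
\[
|g_t-g_s|\le|h_t-h_s|+\|h\|_\infty|\chi_t-\chi_s|.
\]
If $s$ or $t$ is outside $[0,1]$, the last term alone is a bound. Therefore
\[
[g]_\R\le[h]_{[0,1]}+\|h\|_\infty[\chi]_\R\le(1+o(1))r.
\]

Choose $y_r$ so that the trajectory of $g$ from $y_r$ meets the trajectory of $h$ from $y$ at time $2a$. The two trajectories then agree on $[2a,1-2a]$. By \eqref{eq:crude}, each of the four remaining pieces changes the displacement by at most $C(1+a^{Hq}r^q)$. Finally, move $y_r$ into $K$ by a symmetry and rotate $g$ accordingly.
\end{proof}

By Lemma \ref{lem:section}, $x$ can be joined to $y_r$ by a polygonal path of bounded length. Run it at constant speed during $[0,a]$, keep it constant at other times, and add it to $g^r$. Its seminorm $[\,\cdot\,]_\R$ and its effect on $D$ are bounded in $r$. We conclude that for each $\varepsilon>0$ and all large $r$ there is $h$ with
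\begin{equation}\label{eq:goodh}
\|h\|_\HH\le(1+\varepsilon)r,\qquad D(x,\Phi(x,h))\ge(\Gamma-\varepsilon)r^q.
\end{equation}
When $\Gamma=0$ this holds with $h=0$. By \eqref{eq:CM}, the supremum in \eqref{eq:Gamma} is at most $\ell(r^q)$. So \eqref{eq:Gamma} is proved.

\subsection{The core step: following a Cameron--Martin path}

\begin{prop}\label{prop:track}
There is a constant $C$ with the following property. For every $\varepsilon>0$, all sufficiently large $r$, and all $h$ with $\|h\|_\HH\le r$,
\[
\PP\big(\bar D(U_1,\Phi(x,h))\le C\big)\ge e^{-(1+\varepsilon)r^2/2}.
\]
\end{prop}

For $H<1/2$, small corrections become expensive if they add up to a drift. To prevent this, we include the driving path in the state. On $X\times\R^d$, consider the vector fields $(V_u,u)$ and the symmetries
\[
(y,e)\mapsto(\varphi y,Oe+e_0),\qquad(\varphi,O)\in\mathsf S,\ e_0\in\R^d.
\]
Since $K\subset K_{\nu,L}(x)$ for some $\nu,L$, Lemma \ref{lem:orbit} applies. It shows that the orbit $\hat X$ of $(x,0)$ is controllable and has a cocompact group $\hat{\mathsf S}$, with compact set $\hat K$. In the next two lemmas, $\Phi$ and $\dist$ refer to $\hat X$.

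We measure closeness by the $\hat{\mathsf S}$-invariant quantity
\[
\rho(y,y')=\inf\{\dist(\varphi y,\varphi y'):\varphi\in\hat{\mathsf S},\ \varphi y\in\hat K\}.
\]
It is upper semicontinuous in $y'$, and it need not be a metric. The $1$-neighbourhood of $\hat K$ is relatively compact, so invariance gives
\begin{equation}\label{eq:rho}
\rho\big((y,e),(y',e')\big)<1\quad\Longrightarrow\quad\bar D(y,y')+|e-e'|\le C.
\end{equation}

\begin{lem}\label{lem:stab}
For all $S,\eta>0$ there is $\eta'=\eta'(S,\eta)\in(0,1)$ such that
\[
\rho\big(\Phi(y,g),\Phi(y',T_{g'}\w)\big)<\eta
\]
whenever $\rho(y,y')<\eta'$, $\|g\|_q\le S$, $\|g-g'\|_q\le\eta'$ and $\|\w\|_p\le\eta'$.
\end{lem}

\begin{proof}
After applying a symmetry, we have $y\in\hat K$ and $\dist(y,y')<\eta'$. By Lemma \ref{lem:cont}, both endpoints lie in a fixed compact set $K_S$, and their distance tends to zero uniformly with $\eta'$. The set $K_S$ is covered by finitely many sets $\varphi^{-1}\hat K$. Each of these finitely many $\varphi$ is uniformly continuous on $K_S$.
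\end{proof}

\begin{lem}\label{lem:steer}
There are $\eta_0\in(0,1)$, $\nu$ and $L$ with the following property. If $\rho(y,y')<\eta_0$ and $g:[0,1]\to\R^d$ satisfies $\|g\|_q\le\eta_0$, then
\[
\Phi(y',g+\gamma^z)=\Phi(y,g)\quad\text{for some }z\in(\R^d)^\nu\text{ with }|z|\le L.
\]
\end{lem}

\begin{proof}
Fix $y_0\in\hat K$, and apply Lemma \ref{lem:section} with both points equal to $y_0$. In a suitable chart centred at $y_0$, one has $\Phi(y_0,\gamma^{z(\zeta)})=\zeta$ for $|\zeta|\le2$. By Lemma \ref{lem:cont}, there is $\eta>0$ such that
\[
|\Phi(y',g+\gamma^{z(\zeta)})-\zeta|\le\tfrac12\quad(|\zeta|\le1),\qquad|\Phi(y,g)|\le\tfrac12,
\]
whenever $y,y'$ are within distance $2\eta$ of $y_0$ and $\|g\|_q\le\eta$. The number $\eta$ does not depend on how $\gamma^{z(\zeta)}$ is parametrised, so we are free to pad $z(\zeta)$ with zero increments. The continuous map
\[
\zeta\mapsto\zeta-\Phi(y',g+\gamma^{z(\zeta)})+\Phi(y,g)
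\]
sends the closed unit ball into itself. A fixed point, which exists by Brouwer's theorem, gives the required $z$.

A finite cover of $\hat K$ by such $\eta$-balls proves the claim when $y\in\hat K$ and $\dist(y,y')<\eta_0$. The general case follows by applying a symmetry, which only rotates $g$ and the increments $z^i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:track}]
Fix $S\ge1$. In this proof, constants denoted by $C$ do not depend on $S$, $r$ or $h$.

\textit{Blocks and windows}. Put
\[
\omega(I)=|I|^{Hq}\big([h]_I^2+r^2|I|\big)^{q/2}.
\]
This is continuous and superadditive. It dominates both $\omega_h(I)$ and $r^q|I|$, and $\omega([0,1])\le2r^q$. Cut $[0,1]$ into consecutive \emph{blocks} $I_1,\dots,I_n$ with $\omega(I_j)=S$, and a remainder $I_{n+1}$ with $\omega(I_{n+1})\le S$. Then
\[
n\le2r^q,\qquad|I_j|\le Sr^{-q}.
\]
For $j\le n$, divide $I_j$ into $\kappa=\lceil(C_H/\eta_0)^qS\rceil\le CS$ equal parts. One of them, the \emph{window} $J_j$, has $\omega(J_j)\le S/\kappa$. Hence $\|h\|_{q;J_j}\le\eta_0$, by \eqref{eq:emb}. The equation $\omega(I_j)=S$ reads
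\[
|I_j|^{-2H}=S^{-1-2H}\big([h]_{I_j}^2+r^2|I_j|\big).
\]
Summing over $j$ gives
\begin{equation}\label{eq:windows}
\sum_{j=1}^n|J_j|^{-2H}\le2\kappa^{2H}S^{-1-2H}r^2\le Cr^2/S.
\end{equation}
The intervals before, between and after the windows are called \emph{gaps}. Each gap lies in two consecutive intervals $I_j$.

\textit{Random corrections}. Let $Z=\{z\in(\R^d)^\nu:|z|\le L+1\}$. For $\z=(z_1,\dots,z_n)\in Z^n$, let $k^\z$ be the continuous path that starts at $0$, is constant off the windows, and has on $J_j$ the increments of $\gamma^{z_j}$ rescaled in time. Put
\[
S'=2C_HS^{1/q}+1+\sqrt\nu L,\qquad\eta_1=\eta'(S',\eta_0),\qquad\eta_2=\eta'(S',\eta_1).
\]
Let $r$ be so large that $M(2Sr^{-q})^{1/p}\le\min\{\eta_1,\eta_2\}$.

Fix $\w$ with $\|\w\|_\Hol\le M$. Let $y_t$ and $y'_t$ be the trajectories in $\hat X$ started at $(x,0)$ and driven by $h$ and by $T_{h+k^\z}\w$ respectively. Call $\z$ \emph{successful for $\w$} if $\rho(y_t,y'_t)<\eta_1$ at the right endpoint of every window.

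Suppose that $\rho(y_t,y'_t)<\eta_1$ at the start of a gap; this holds at $t=0$. By Lemma \ref{lem:stab}, $\rho(y_t,y'_t)<\eta_0$ at the end of that gap. If this is the left endpoint $t$ of the window $J_j=[t,t']$, Lemma \ref{lem:steer} gives $z^*$ with $|z^*|\le L$ such that $h+\gamma^{z^*}$, run over $J_j$, leads from $y'_t$ exactly to $y_{t'}$. Apply Lemma \ref{lem:stab} with both starting points equal to $y'_t$, with $g=h+\gamma^{z^*}$ and with $g'=h+\gamma^{z_j}$. It gives
\[
\rho(y_{t'},y'_{t'})<\eta_1\quad\text{whenever }|z_j-z^*|\le\eta_2/\sqrt\nu.
\]
These $z_j$ occupy a fixed fraction $\theta=\theta(S)>0$ of the volume of $Z$.

The trajectory up to the end of $J_j$ depends on $\z$ only through $z_1,\dots,z_j$. Integrating successively in $z_n,\dots,z_1$, we find that the successful $\z$ occupy a fraction at least $\theta^n$ of $Z^n$. This holds for every $\w$ with $\|\w\|_\Hol\le M$. By Fubini's theorem there is a \emph{deterministic} $\z$ with
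\begin{equation}\label{eq:success}
\PP\big(\|\mathbf B\|_\Hol\le M,\ \z\text{ is successful for }\mathbf B\big)\ge\theta^n/2.
\end{equation}
Write $k=k^\z$. On the event in \eqref{eq:success}, the argument above applied to the last gap gives $\rho(y_1,y'_1)<\eta_0$.

\textit{The cost of the corrections}. The $\R^d$-components of $y_t$ and $y'_t$ are $h_t$ and $h_t+k_t+w_t$, where $w$ is the first level of $\w$. Our $\z$ is successful for at least one $\w$. So \eqref{eq:rho} gives $|k_t|\le C+M$ at the right endpoint of every window, and therefore $\|k\|_\infty\le C$.

Let $\psi_j$ equal $0$ before $J_j$ and $1$ after $J_j$, and be linear on $J_j$. For $s<t$,
\[
|k_t-k_s|\le C\min\Big\{1,\sum_j(\psi_j(t)-\psi_j(s))\Big\}\le2C\max_j(\psi_j(t)-\psi_j(s)).
\]
The last inequality holds because either the sum has at most two non-zero terms, or one of its terms equals $1$. By scaling, $[\psi_j]_\R^2=C|J_j|^{-2H}$. Hence, by \eqref{eq:CM} and \eqref{eq:windows},
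\[
\|k\|_\HH^2\le[k]_\R^2\le C\sum_j[\psi_j]_\R^2\le Cr^2/S.
\]

\textit{Conclusion}. Let $\mathcal A$ be the set of driving paths for which $\bar D(U_1,\Phi(x,h))\le C$, with $C$ as in \eqref{eq:rho}. By \eqref{eq:success}, $\PP(B+h+k\in\mathcal A)\ge\theta^n/2$. Lemma \ref{lem:gauss} (ii) now gives
\[
\sqrt{-2\log\PP(B\in\mathcal A)}\le r+\frac{Cr}{\sqrt S}+\sqrt{2\log2+4r^q\log(1/\theta)}.
\]
Since $q<2$, the result follows by taking first $S$ and then $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{eq:Gamma} was proved above. Recall that $2/q=1+2H$. Proposition \ref{prop:upper} with $R=\Gamma'r^q$ and $\Gamma'\downarrow\Gamma$ gives the upper bound in \eqref{eq:main}. If $\Gamma>0$, apply Proposition \ref{prop:track} to the path in \eqref{eq:goodh}. For all large $r$,
\[
\PP\big(D(x,U_1)\ge(\Gamma-\varepsilon)r^q-C\big)\ge e^{-(1+\varepsilon)^3r^2/2}.
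\]
As $\varepsilon$ is arbitrary, the lower bound follows.
\end{proof}

When $\Gamma>0$, Laplace's method turns \eqref{eq:main} into
\begin{equation}\label{eq:moments}
\log\mathbb E\,e^{\lambda D(x,U_1)}\sim H\Big(\frac{2\Gamma\lambda}{1+2H}\Big)^{1+1/(2H)}\qquad\text{as }\lambda\to\infty.
\end{equation}

\section{Proofs of the three alternatives}\label{sec:alt}

We must decide when $\Gamma>0$, and show that the tail is Gaussian otherwise. The following test is used in all three cases.

\begin{lem}\label{lem:test}
Suppose that there is $C$ such that, for every $n\ge1$, some Lipschitz path $h$ has length at most $Cn$ and satisfies $\|h\|_\infty\le C$ and $D(x,\Phi(x,h))\ge n/C-C$. Then $\Gamma>0$.
\end{lem}

\begin{proof}
Run $h$ at constant speed on $[0,1]$. Then $|h_t-h_s|\le2C\min\{1,n|t-s|\}$, so $[h]^2_{[0,1]}\le C'n^{1+2H}$. Hence $\ell(C''n)\ge n/C-C$.
\end{proof}

\subsection{Periodic vector fields}

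Theorem \ref{thm:main} applies with $X=\R^N$ and $\mathsf S=\Z^N$. We use the displacement functions $|y'-y|$ and $\xi\cdot(y'-y)$, $\xi\in\R^N$, and denote their constants by $\Gamma$ and $\Gamma(\xi)$.

\begin{proof}[Proof of Theorem \ref{thm:per}]
\textit{The alternative}. By periodicity,
\[
\Lambda=\{(k,b(\sigma)):k\in\Z^N,\ \sigma\text{ polygonal},\ \Phi(x,\sigma)=x+k\}
\]
is a subgroup of $\Z^N\times\R^d$. Let $W$ be its real linear span.

Suppose first that $(v,0)\in W$ for some $v\ne0$. Write $(v,0)=\sum_ic_i\lambda_i$, a finite sum with $\lambda_i\in\Lambda$. The points $\sum_i\lfloor nc_i\rfloor\lambda_i$ stay within bounded distance of $n(v,0)$. Consecutive ones differ by a bounded number of terms $\pm\lambda_i$. Concatenating the corresponding polygonal paths gives uniformly bounded controls, of length $O(n)$, which move $x$ by $nv+O(1)$. By Lemma \ref{lem:test}, $\Gamma>0$ and $\Gamma(v)>0$.

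Suppose next that there is no such $v$. Then there is a matrix $A$ with $k=Ab$ for all $(k,b)\in\Lambda$. By controllability every $k\in\Z^N$ occurs, so $A$ has rank $N$. Define
\[
\Psi(y)=A\,b(\sigma),\qquad\text{where }\sigma\text{ is any polygonal path with }\Phi(x,\sigma)=y.
\]
For two choices of $\sigma$, the increments differ by some $b$ with $(0,b)\in\Lambda$. So $\Psi$ is well defined, and it is smooth by Lemma \ref{lem:section}. Concatenation of paths shows that
\[
\Psi(y+k)=\Psi(y)+k,\qquad D\Psi\cdot V_u=Au.
\]
The second identity shows that $D\Psi$ is surjective everywhere, and the first that $\Psi$ is proper. A proper local diffeomorphism of $\R^N$ is a diffeomorphism. It carries the $V_i$ to constant vector fields, so the $V_i$ commute. Moreover, $\Psi(U_t)=AB_t$, and $\Psi(y)-y$ is bounded. This gives the conclusions of (i).

Non-commuting vector fields must therefore belong to the first case, and \eqref{eq:main} gives the limit in (ii). For commuting vector fields, $U_1$ is the time-one flow of $V_{B_1}$, so $|U_1-x|\le C|B_1|$. By \eqref{eq:main}, $\Gamma=0$, and they belong to the second case.

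\textit{Large deviations}. Assume that we are in the first case. The function $\Gamma(\xi)$ is sublinear, and it is even by time reversal. So it is the support function of a symmetric compact convex set $\mathcal C\ne\{0\}$. Let
\[
\|v\|_*=\sup\{\xi\cdot v:\Gamma(\xi)\le1\}
\]
be the gauge of $\mathcal C$. If $0<s<\|v\|_*$, then $v$ lies in an open half-space $\{v':\xi\cdot v'>s\}$ with $\Gamma(\xi)\le1$. By \eqref{eq:main}, the exponential cost of this half-space is at least $\frac12s^{1+2H}$. This gives the upper bound on compact sets. Exponential tightness follows from \eqref{eq:main} for $|y'-y|$, and the upper bound is proved.

The lower bound is trivial at $v=0$. By Proposition \ref{prop:track} and homogeneity, it suffices to prove the following. For $v\in\mathcal C$, $\varepsilon>0$ and all large $r$, there is $h$ with
\begin{equation}\label{eq:shape}
\|h\|_\HH\le(1+\varepsilon)r,\qquad\big|r^{-q}(\Phi(x,h)-x)-v\big|\le\varepsilon.
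\end{equation}
By Straszewicz's theorem, convex combinations of exposed points are dense in $\mathcal C$. So we may assume that $v=\sum_i\theta_iv_i$, where $\theta_i>0$, $\sum_i\theta_i=1$, and $v_i$ is the only maximiser in $\mathcal C$ of a linear form $\xi_i$. Necessarily $\Gamma(\xi_i)>0$.

Apply Lemma \ref{lem:extremal} to $\xi_i$. The normalised displacements $r^{-q}(\Phi(y_r,g^r)-y_r)$ are bounded. By the definition of $\Gamma(\xi)$, their limit points lie in $\mathcal C$. These limit points maximise $\xi_i$ up to $Ca^{Hq}$. For small $a$ they are therefore within $\varepsilon/2$ of $v_i$.

Let $g_i$ be this path with parameter $r_i=\theta_i^{1/q}r$, rescaled in time to the $i$-th of consecutive intervals of lengths $\theta_i$. Then
\[
[g_i]_\R^2\le(1+o(1))\theta_i^{-2H}r_i^2=(1+o(1))\theta_ir^2.
\]
The supports of the $g_i$ are a fixed positive distance apart. For $i\ne j$, their inner product is thus
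\[
-2c_H\iint\frac{g_i(t)\cdot g_j(s)}{|t-s|^{2+2H}}\,ds\,dt=O(\|g_i\|_\infty\|g_j\|_\infty)=o(r^2).
\]
Hence $[\sum_ig_i]_\R\le(1+o(1))r$. In the free time before each support, add a polygonal path of bounded length that steers the current point to an integer translate of the starting point needed for $g_i$. This changes the norm and the displacement by $O(1)$, and \eqref{eq:shape} follows.
\end{proof}

\subsection{The Jacobian and linear equations}

Consider the bundle of linear isomorphisms $Y:E_x\to E_y$, $y\in\MM$. The group $\mathrm{GL}(E_x)$ acts on it by symmetries, through composition on the right, and $D(Y,Y')=\log\|Y'Y^{-1}\|$ is a displacement function. Since $\MM=K_{\nu,L}(x)$ for some $\nu,L$, Lemma \ref{lem:orbit} applies. So Theorem \ref{thm:main} and \eqref{eq:moments} hold on the orbit of the identity, with $D(\mathrm{Id},Y_1)=\log\|Y_1\|$.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
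The pairs $(Y(\sigma),b(\sigma))$, with $\sigma$ a loop, form a subgroup $\mathcal G$ of $\mathrm{GL}(E_x)\times\R^d$. Choose a basis of the complexification of $E_x$ in which all these $Y(\sigma)$ are block upper triangular, with irreducible diagonal blocks. By Burnside's theorem, there is a finite set $\mathcal F\subset\mathcal G$ whose image in each diagonal block $\pi$ spans the full matrix algebra. We denote elements of $\mathcal F$ by their matrix part $F$. For all matrices $T$ and vectors $v$ of the size of the block,
\begin{equation}\label{eq:burnside}
\|T\|\le C\max_{F\in\mathcal F}|\operatorname{tr}(T\pi(F))|,\qquad\|T\|\,|v|\le C\max_{F\in\mathcal F}|T\pi(F)v|.
\end{equation}
The second bound holds because every rank-one matrix of norm one is a combination of the $\pi(F)$ with bounded coefficients.

\textit{Case} (i). The first bound in \eqref{eq:burnside} gives
\begin{equation}\label{eq:blocks}
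\|\pi(G)\|\le C\max_{F\in\mathcal F}\sr(GF)\le e^{C(1+|b|)}\qquad\forall(G,b)\in\mathcal G.
\end{equation}
For $y\in\MM$, choose a polygonal path $\sigma_y$ of bounded length from $x$ to $y$, with $\sigma_x$ constant. Let $n=1+\lfloor\|\mathbf B\|_\Hol^p\rfloor$ and $t_j=j/n$, so that $\mathbf B$ has $p$-variation at most $1$ on each $[t_{j-1},t_j]$. The process $(Y_t,B_t)$ stays in the orbit of $(\mathrm{Id},0)$. Consequently
\[
(P_j,b_j):=\big(Y(\sigma_{U_{t_j}})^{-1}Y_{t_j},\ B_{t_j}-b(\sigma_{U_{t_j}})\big)\in\mathcal G.
\]
The matrices $G_j=P_jP_{j-1}^{-1}$ are bounded by a deterministic constant, by Lemma \ref{lem:cont}.

Write $G_j=\Delta_j+N_j$, with $\Delta_j$ block diagonal and $N_j$ strictly block upper triangular, and expand $P_n=G_n\cdots G_1$. If $m$ is the rank of $E$, every term with $m$ or more factors $N_j$ vanishes. At most $(n+1)^m$ terms remain. Each consists of fewer than $m$ bounded factors $N_j$ and at most $m$ strings $\Delta_j\cdots\Delta_{i+1}$. Such a string is the block diagonal part of $P_jP_i^{-1}$. By \eqref{eq:blocks}, its norm is at most $e^{C(1+\|B\|_\infty)}$. Therefore
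\[
\log\|Y_1\|\le C\big(1+\|B\|_\infty+\log n\big)\le C(1+\|\mathbf B\|_\Hol),
\]
and the right hand side has Gaussian tail.

\textit{Case} (ii). We verify the hypothesis of Lemma \ref{lem:test}. Fix finitely many loops whose increments form a basis of the span $W_0$ of all loop increments. Call these loops and their reversals \emph{elementary}. Any $e\in W_0$ can be brought within a distance $C_1$ of zero by adding the increments of at most $C(1+|e|)$ elementary loops. Let $C_2$ be the sum of $C_1$ and the largest size of an increment in $\mathcal F$.

Let $Q$ be a large number. By assumption, after taking a power, there is $(G,b)\in\mathcal G$ with $\log\sr(G)\ge Q(1+|b|)$. Choose a diagonal block $\pi$ with $\|\pi(G)\|\ge\sr(G)$, and a non-zero vector $v$ in that block. We build a control in cycles, updating $v$ by $\pi$ as we go. Suppose that the total increment $e$ so far satisfies $|e|\le C_2$. One cycle consists of the following operations.
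\begin{enumerate}
\item Run at most $C(1+|b|)$ elementary loops, so that the new total increment $e'$ satisfies $|e'+b|\le C_1$. This divides $|v|$ by at most $e^{C(1+|b|)}$.
\item For the current $v$, use \eqref{eq:burnside} to choose $F\in\mathcal F$ with $|\pi(G)\pi(F)v|\ge\|\pi(G)\|\,|v|/C$. Run the loop of $F$, and then that of $G$.
\end{enumerate}
After the cycle, the total increment again has size at most $C_2$. The norm $|v|$ has been multiplied by at least $C^{-1}e^{(Q-C)(1+|b|)}$. As $C$ does not depend on $Q$, we can fix $Q$ so that this factor is at least $2$. Running $n$ cycles gives a uniformly bounded control $\sigma$, of length $O(n)$, with $\log\|Y(\sigma)\|\ge n\log2-C$. Hence $\Gamma>0$, and \eqref{eq:main} and \eqref{eq:moments} give (ii).

\textit{Constant matrices}. Now every polygonal path is a loop. So $\mathcal G$ is the connected Lie subgroup whose Lie algebra is generated by the pairs $(A_i,e_i)$, where $(e_i)$ is the standard basis of $\R^d$. This Lie algebra contains $[\mathfrak a,\mathfrak a]\times\{0\}$. If $A\in[\mathfrak a,\mathfrak a]$ has an eigenvalue outside $\mathrm i\R$, one of the elements $(e^{\pm A},0)\in\mathcal G$ violates the condition in (i).

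Conversely, suppose that all elements of $[\mathfrak a,\mathfrak a]$ have imaginary spectrum. For an irreducible block $\pi$, the Lie algebra $\pi(\mathfrak a)$ is reductive, and its centre consists of scalars. Its semisimple part $\pi([\mathfrak a,\mathfrak a])$ is compact. Indeed, a non-compact semisimple Lie algebra of matrices contains a non-zero diagonalisable element with real spectrum. Write $\pi(A_i)=A_i'+\alpha_i\mathrm{Id}$, with $A'_i$ in the semisimple part. Then $\pi(Y(\sigma))$ is $e^{\alpha\cdot b(\sigma)}$ times an element of a compact group. So the condition in (i) holds.
\end{proof}

\begin{rem}
The Jacobian is in case (ii) as soon as some linear combination $V$ of brackets of length at least two has a zero $y$ at which $DV(y)$ has an eigenvalue outside $\mathrm i\R$. Indeed, the lift of $V$ to the state space of $(Y,B)$ is tangent to all orbits and has no $\R^d$-component. So $\mathcal G$ contains conjugates of $(e^{\pm DV(y)},0)$. The vector fields $\sin y\,\partial_y$ and $\cos y\,\partial_y$ on the circle are an example.
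\end{rem}

\subsection{Fractional Brownian motion on manifolds}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Isometries of $\MM$ and rotations of frames are symmetries of the standard horizontal vector fields. The distance between base points is a displacement function. Straight controls produce geodesics, and the isometry group is cocompact. So every frame is the image under a symmetry of a frame in $K_{1,L}(x)$, for some $L$; here $x$ also denotes the initial frame. By Lemma \ref{lem:orbit}, Theorem \ref{thm:main} applies.

Write the de Rham decomposition as $\MM=\R^k\times\MM'$, where $\MM'$ is a product of irreducible non-flat factors. Since $B$ is rotation invariant, we may adapt the initial frame to this product. The $\R^k$-component of $U$ is then a $k$-dimensional fBM. This proves the first claim.

Suppose that $\MM'$ is not compact. Isometries preserve the decomposition, so $\MM'$ also has a cocompact isometry group. We use only controls in the corresponding factor $\R^{d-k}$. The affine holonomy group of a complete, simply connected, irreducible Riemannian manifold of dimension at least two contains all translations \cite[Chapter IV, Section 7]{KN63}. Hence each vector of an orthonormal basis of $\R^{d-k}$ is the increment of a Lipschitz control that returns the initial frame to itself.

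Conjugate these controls by straight controls of bounded length, and apply symmetries. This shows that at \emph{every} frame of $\MM'$ there are closed trajectories, of uniformly bounded length, whose controls have increments forming an orthonormal basis of $\R^{d-k}$. Now follow a minimising geodesic of length $n$ in $\MM'$ by unit steps. After each step, run a bounded number of these closed trajectories, in either direction, to bring the control back within distance $\sqrt d$ of the origin. The resulting control is uniformly bounded, has length $O(n)$, and produces a displacement equal to $n$. By Lemma \ref{lem:test}, $\Gamma>0$.
\end{proof}

\section{Further remarks and questions}\label{sec:further}

We first show that the alternative fails for general periodic vector fields. For integers $1\le j<k$, take on $\R^3$ the $2\pi$-periodic vector fields
\[
V_1=\partial_1,\qquad V_2=\sin y_1\,\big(\sin^{k+1}y_2\,\partial_2+\sin^jy_2\,\partial_3\big),
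\]
and let $x=(0,\pi/2,0)$. Put $Z_t=\int_0^t\sin B^1\,dB^2$. Theorem \ref{thm:per}, applied to the H\"ormander system solved by $(B^1,Z)$, gives $-\log\PP(|Z_1|>R)\asymp R^{1+2H}$. Let $\vartheta$ solve $\vartheta'=\sin^{k+1}\vartheta$ with $\vartheta(0)=\pi/2$. Then
\[
U_1=\Big(B^1_1,\ \vartheta(Z_1),\ \int_0^{Z_1}\sin^j\vartheta(s)\,ds\Big).
\]
As $|s|\to\infty$ one has $\sin\vartheta(s)\sim(k|s|)^{-1/k}$, so the last component has size of order $|Z_1|^{1-j/k}$. Therefore
\[
-\log\PP(|U_1-x|>R)\asymp R^\gamma,\qquad\gamma=\min\Big\{2,\frac{(1+2H)k}{k-j}\Big\}.
\]
These exponents are dense in $[1+2H,2]$.

Next, Theorem \ref{thm:per} settles the genericity conjecture of \cite{BG24} for periodic elliptic systems, with no exceptional non-commuting system. Without periodicity, condition \eqref{eq:NC} was expected in \cite{BGW26} to be generic. This follows from a uniform version of Lobry's transversality argument \cite{Lob72}.

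\begin{prop}
For $d\ge2$, condition \eqref{eq:NC} holds on an open dense set of $d$-tuples of $C_b^\infty$ vector fields on $\R^N$. On this set, by \eqref{eq:CLL} and \cite[Theorem E]{BGW26}, one has $-\log\PP(|U_1-x|>R)\asymp R^{1+2H}$.
\end{prop}

\begin{proof}
Take $F(y)=y_1$ and $m=N+2$. Call a system \emph{good} on a set if the infimum in \eqref{eq:NC}, taken over that set, is positive. This is an open condition.

Where $V_1\ne0$, the first components of $\mathrm{ad}_{V_1}^jV_2$, $1\le j\le N+1$, are independent linear functions of the jet of $V_2$. Their common vanishing thus has codimension $N+1$ in the jet space. The same holds with $V_1$ and $V_2$ exchanged, and the condition $V_1=V_2=0$ has codimension $2N>N$. By Thom's transversality theorem, any system can be made good on $Q=[0,1]^N$ by an arbitrarily small smooth perturbation supported in $Q'=[-1/2,3/2]^N$.

The restrictions to $Q'$ of the integer translates of a $C_b^\infty$ system are relatively compact in $C^\infty(Q')$. So finitely many small perturbations suffice to make all of them good on $Q$, with a uniform constant. For each coset $\mathcal Z$ of $3\Z^N$ in $\Z^N$, the cubes $k+Q'$ with $k\in\mathcal Z$ are disjoint and can be perturbed simultaneously. Hence the systems that are good on $\mathcal Z+Q$ form an open dense set. Intersect these $3^N$ sets.
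\end{proof}

Three problems remain open. First, \eqref{eq:Gamma} is a non-local variational problem, and we do not know its value in any example with $\Gamma>0$. The hyperbolic plane would be a natural place to start. Second, Theorem \ref{thm:main} holds for arbitrary symmetry groups, but our proofs that $\Gamma=0$ forces a Gaussian tail use linear or Riemannian structure. We do not know whether intermediate exponents occur for controllable systems with other groups. Third, when $H>1/2$, corrections of unit size cost more than the Gaussian scale $R^2$, so Proposition \ref{prop:track} needs a different proof. The results of \cite{BGW26} suggest that in this regime the constant is governed by the dynamics of the individual flows $V_u$.

\end{document}
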